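\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\YB}{\mathrm{YB}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}

\title{Young books with product formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Oh counted Young books with staircase pages by means of the Selberg integral, and observed in an example that other pages need not give a product formula. We determine which shapes of pages do. A set of shifted shapes gives product formulas, for all numbers of pages and all lengthenings of the rows, if and only if the shapes are arithmetic progressions with a common difference. In that case the formula is explicit. In all other cases the numbers of books have large prime factors. We also show that the assumption of equal diagonal cells in the formula of Kim and Oh is necessary, apart from one trivial exception.
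\end{abstract}

\maketitle

\section{Introduction}

For $\alpha,\beta>0$ and $\gamma\ge0$, Selberg \cite{Selberg} proved that
\begin{align}
\label{eq:Selberg}
S_n(\alpha,\beta,\gamma)&=\int_{[0,1]^n}\prod_{i=1}^n x_i^{\alpha-1}(1-x_i)^{\beta-1}\prod_{i<j}|x_i-x_j|^{2\gamma}\,dx\\
\notag &=\prod_{j=1}^n\frac{\Gamma(\alpha+(j-1)\gamma)\Gamma(\beta+(j-1)\gamma)\Gamma(1+j\gamma)}{\Gamma(\alpha+\beta+(n+j-2)\gamma)\Gamma(1+\gamma)}.
\end{align}
Kim and Oh \cite{KimOh} deduced from this a product formula for the number of Young books, which are standard fillings of several staircases glued along their diagonals. They also allowed enlarged diagonal cells, and obtained a product formula when these have equal sizes. For pages of general shifted shape they gave an example with the prime factor $1649819$.

The formula of Kim and Oh includes results of Panova \cite{Panova} on truncated shapes. Kim and Okada \cite{KimOkada} found a $q$-analogue of the underlying integral identity. Product formulas for shapes with a sloped boundary were found by Morales, Pak and Panova \cite{MPP}, generalizing work of DeWitt \cite{DeWitt}, and by Kim and Yoo \cite{KimYoo}. These shapes are books with two pages and with one page, respectively. All these results give sufficient conditions for a product formula, and we know of no earlier necessary condition.

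A quotient of products of factorials of numbers of size $O(N)$ has only prime factors of size $O(N)$. This is the usual experimental test for a product formula, see \cite[Section~2]{Kratt}, and we prove exactly when Young books pass it. The simplest case of our result is the following. Let $\lambda$ be a strict partition, and consider the number of Young books with $m$ pages of shifted shape $(\lambda_1+c,\dots,\lambda_n+c)$. If $\lambda$ is an arithmetic progression, this number has a product formula for all $m$ and $c$. If not, then for every $m$ outside a set of density zero, its largest prime factor is not $O(c)$. Exceptional values of $m$ do occur, since the hook length formulas apply for $m=1,2$.

In Section~\ref{sec:books} we define the books, state the three theorems, and prove the product formula. This is the easy direction, and it uses a substitution already employed in \cite{KimYoo}. In Section~\ref{sec:length} we relate the prime factors to the zeros of a rational function. In Section~\ref{sec:rec} we show that small prime factors force a first order recurrence. In Section~\ref{sec:shapes} we continue this recurrence to a negative number of pages and classify the shapes. Section~\ref{sec:cells} treats unequal diagonal cells. The questions that we could not settle are stated at the ends of the last two sections.

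\section{$(\va,\Lambda)$-Young books}
\label{sec:books}

Fix a sequence $\va=(a_1,\dots,a_n)$ of positive integers with sum $a$. A \emph{shape} is a strict partition $\lambda$ with $L\ge a$ parts. We write $r(\lambda)=L-a$, and we let $\mu(\lambda)$ be the partition with parts $\lambda_j-1-(L-j)$.

\begin{defn}
The \emph{page} of shape $\lambda$ is obtained from the shifted diagram $\{(i,j):1\le i\le L,\ i\le j<i+\lambda_i\}$ as follows. Delete the first $r(\lambda)$ columns. For $1\le h\le n$, merge the cells $(i,j)$ with
\[
r(\lambda)+a_1+\dots+a_{h-1}<i\le j\le r(\lambda)+a_1+\dots+a_h
\]
into one cell, the \emph{$h$th diagonal cell}, which belongs to all the rows and columns of these cells.

Let $\Lambda=(\lambda^{(1)},\dots,\lambda^{(M)})$ be a tuple of shapes. Identify the $h$th diagonal cells of the $M$ pages for each $h$, and let $N$ be the resulting number of cells. An \emph{$(\va,\Lambda)$-Young book} is a filling of these cells with $1,\dots,N$ that increases along the rows and columns of every page. The set of these books is denoted by $\YB(\va,\Lambda)$.
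\end{defn}

The $(\va,r,s)$-staircase of \cite{KimOh} is the page of shape $(a+r+s,\dots,s+2,s+1)$. We write $\Lambda^m$ for $\Lambda$ repeated $m$ times, and $\Lambda+c$ for the tuple obtained by adding $c$ to every part of every shape.

\begin{defn}
A set or tuple of shapes is \emph{arithmetic} if there is an integer $p$ such that $\lambda_j-\lambda_{j+1}=p$ for all its members $\lambda$ and all consecutive parts. A tuple $\Lambda$ is \emph{round} if the largest prime factor of $|\YB(\va,\Lambda+c)|$ is $O(c)$ as $c\to\infty$.
\end{defn}

Let $F(k)=1!\,2!\cdots(k-1)!$, with $F(0)=F(1)=1$.

\begin{thm}\label{thm:formula}
Let $\va=(k^n)$ and $p\ge1$. Let $\lambda^{(i)}$ have the parts $s_i+1+pj$ for $0\le j<kn+r_i$, where $r_i,s_i\ge0$. Put $r=\sum r_i$ and $s=\sum s_i$. Then
\[
|\YB(\va,\Lambda)|=\frac{N!}{n!\,p^n}\,
S_n\!\left(\frac{ks+1+M(p-1)\binom k2}{p},\,kr+1,\,\frac{k^2M}{2}\right)
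\prod_{i=1}^M\frac{p^{\binom{r_i}2+n\binom k2}F(r_i)F(k)^n}{\prod_{j=0}^{kn+r_i-1}(s_i+pj)!}.
\]
For fixed $k,n,p$, all prime factors of this number are $O(N)$.
\end{thm}

The case $p=1$ is the formula of Kim and Oh. For $k=1$, the cases $M=1$ and $M=2$ count the tableaux of the sloped shapes in \cite{KimYoo} and \cite{MPP}. Our main result says that no other shapes are possible.

\begin{thm}\label{thm:main}
Let $\va=(k^n)$ with $n\ge2$.
\begin{enumerate}
\item Let $\LL$ be a set of shapes. Every tuple of members of $\LL$ is round if and only if $\LL$ is arithmetic.
\item If $\Lambda$ is not arithmetic and its shapes have the same number of parts, then the set of $m$ for which $\Lambda^m$ is round has density zero.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:cells}
Fix any $\va$ with $n\ge2$, and fix $r\ge0$. Consider the books whose pages are $(\va,r,s_i)$-staircases, for any number of pages and any $s_i\ge0$. The numbers of these books have all their prime factors $O(N)$ if and only if either $a_1=\dots=a_n$, or $r=0$ and $a_2=\dots=a_n$.
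\end{thm}

We first express the number of books as an integral. Put $r=\sum_{\lambda\in\Lambda}r(\lambda)$, where sums and products over $\Lambda$ count multiplicities. Let $y_0=1$, and define $b_{0j}=ra_j$ and $b_{ij}=Ma_ia_j$ for $1\le i<j\le n$. Writing $y^{[e]}$ for $e$ copies of $y$ and $s_\mu$ for the Schur polynomial, let
\[
\Phi(y)=\prod_{\lambda\in\Lambda}s_{\mu(\lambda)}\bigl(1^{[r(\lambda)]},y_1^{[a_1]},\dots,y_n^{[a_n]}\bigr),\qquad
f(y)=\Phi(y)\prod_{0\le i<j\le n}(y_i-y_j)^{b_{ij}},
\]
\[
Z(m,c)=\int_{1>y_1>\dots>y_n>0}f(y)^m\prod_{i=1}^ny_i^{ca_i}\,dy.
\]

\begin{prop}\label{prop:integral}
We have
\[
|\YB(\va,\Lambda)|=N!\,Z(1,0)\prod_{\lambda\in\Lambda}\frac{F(r(\lambda))F(a_1)\cdots F(a_n)}{\prod_j(\lambda_j-1)!}.
\]
Adding $c$ to all parts of one shape multiplies $f$ by $\prod_i y_i^{ca_i}$. In particular, for $\Lambda^m+c$ the integral in this formula is $Z(m,mMc)$.
\end{prop}

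\begin{proof}
The number $|\YB(\va,\Lambda)|/N!$ is the volume of the set of fillings by reals in $[0,1]$ that weakly decrease along rows and columns.

For the full shifted diagram of $\lambda$, the fillings with diagonal $z_1\ge\dots\ge z_L$ have volume
\begin{equation}\label{eq:vol}
\det\left(\frac{z_i^{\lambda_j-1}}{(\lambda_j-1)!}\right)=\frac{s_{\mu(\lambda)}(z)\prod_{i<j}(z_i-z_j)}{\prod_j(\lambda_j-1)!}.
\end{equation}
This is known; it is a limit of \cite[Theorem~8.7]{KimStanton}. It follows by induction on $\lambda_1$, since the next diagonal is the main diagonal of the shape with parts $\lambda_j-1$, and its $i$th entry ranges over $[z_{i+1},z_i]$, where $z_{L+1}=0$.

Now let $z$ tend to $(1^{[r(\lambda)]},y_1^{[a_1]},\dots,y_n^{[a_n]})$. By \eqref{eq:vol}, the fillings of a deleted or merged triangle of side $e$ have volume equal to the Vandermonde product of its diagonal entries divided by $F(e)$. The volume of the fillings of the other cells tends to that of the page with diagonal $y$, uniformly in the entries of the triangles. So the volume for the page is the limit of \eqref{eq:vol} divided by the volumes for the triangles. Multiplying over the pages and integrating over $y$ gives the formula. The remaining claims follow from $s_{\mu+(c^L)}(z)=s_\mu(z)\prod z_i^c$.
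\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For the $i$th page, $s_\mu(z)=\prod_j z_j^{s_i}\prod_{j<l}(z_j^p-z_l^p)/(z_j-z_l)$. Hence
\[
f(y)=p^{\sum_i\binom{r_i}2+Mn\binom k2}\prod_{j=1}^ny_j^{ks+M(p-1)\binom k2}(1-y_j^p)^{kr}\prod_{1\le j<l\le n}(y_j^p-y_l^p)^{k^2M}.
\]
Substitute $x_j=y_j^p$ in Proposition~\ref{prop:integral} to get the formula.

In \eqref{eq:Selberg}, the gamma factors involving $\alpha$ combine to $1/\prod_j(\alpha+(j-1)\gamma)_{\beta+2(n-j)\gamma}$, where $(x)_j=x(x+1)\cdots(x+j-1)$. The other gamma factors that do not cancel have integer or half-integer arguments of size $O(N)$. This gives the bound on the primes.
\end{proof}

If $r=0$ and $n\ge2$, then the first diagonal cell always contains $1$. Deleting it shows that
\begin{equation}\label{eq:delete}
|\YB((a_1,\dots,a_n),\Lambda)|=|\YB((a_2,\dots,a_n),\Lambda)|,
\end{equation}
where on the right each shape has $r(\lambda)=a_1$. Together with Theorem~\ref{thm:formula}, this proves the ``if'' parts of Theorems~\ref{thm:main} and~\ref{thm:cells}. It also allows us to assume from now on that $r>0$, provided that we admit $n=1$.

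\section{Lengthening the pages}
\label{sec:length}

We fix $\va$ and $\Lambda$. Put $u_i=y_i/y_{i-1}$, $A_i=a_i+\dots+a_n$ and $\theta_i=A_ic+n-i+1$. Then
\begin{equation}\label{eq:cube}
Z(m,c)=\int_{[0,1]^n}f^m\prod_{i=1}^nu_i^{\theta_i-1}\,du.
\end{equation}

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item For an integer $m\ge1$, $Z(m,c)$ is a rational function of $c$ over $\QQ$ with $O(m)$ zeros and poles, counted with multiplicity. Each pole lies in some $A_i^{-1}\ZZ$. The real zeros and poles are negative and of size $O(m)$.
\item The tuple $\Lambda^m$ is round if and only if all zeros of $Z(m,\cdot)$ are rational.
\item For real $m>0$, $Z(m,\cdot)$ extends to a meromorphic function on $\mathbb C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:cube}, $Z(m,c)$ is an integer combination of terms $\prod_i(\theta_i+d_i)^{-1}$ with integers $0\le d_i\le m\deg f$. This describes the poles, and there are fewer zeros than poles. We have $Z(m,c)>0$ for $c\ge0$. If $c<-n-m\deg f$, then the same rational function is $(-1)^n$ times the integral of the same integrand over $(1,\infty)^n$. There $f$ does not vanish, so $Z(m,c)\ne0$.

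(2) By Proposition~\ref{prop:integral} and (1), $|\YB(\va,\Lambda^m+c)|$ is the value of the numerator of $Z(m,\cdot)$ at $mMc$, multiplied and divided by integers whose prime factors are $O(c)$. If the numerator splits over $\QQ$, then $\Lambda^m$ is round. For the converse we use a theorem of Nagell and Erd\H os \cite{Erdos}: if $\phi\in\ZZ[x]$ is irreducible over $\QQ$ of degree at least $2$, then the largest prime factor of $\phi(1)\cdots\phi(x)$, divided by $x$, tends to infinity.

(3) The monomials of $s_\mu$ have positive coefficients and their exponents are dominated by $\mu$. Hence $f$ is the product of a monomial in $u$, of powers of the factors $1-u_{i+1}\cdots u_j$, and of a polynomial that is positive on $[0,1]^n$. Cut each interval $[0,1]$ at $1/2$. On each piece the integrand is a product of powers of the small variables and a function that is smooth in those variables. Integration by parts in the small variables gives the continuation.
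\end{proof}

For example, let $\va=(1,1)$ and $\Lambda=((2,1),(3,1))$. After \eqref{eq:delete} we have $f=(1-y)^2(1+y)$ and
\[
Z(2,c)=\frac{48(2c^2+16c+29)}{(c+1)(c+2)\cdots(c+7)},
\]
so $\Lambda^2$ is not round.

The next lemma passes from integer to real $m$.

\begin{lem}\label{lem:unique}
Let $\phi(m)$ be a finite sum of terms $\rho(m)\int g^m\,d\pi$, where $\rho$ is a polynomial, $g$ is a bounded positive function and $\pi$ is a finite signed measure. If $\phi$ vanishes at all large multiples of some positive integer, then $\phi(m)=0$ for all $m\ge0$.
\end{lem}

\begin{proof}
For large $C$, the function $\phi(m)C^{-m}(1+m)^{-C}$ is bounded and holomorphic for $\mathrm{Re}\,m>0$. Its zeros violate the Blaschke condition, so it is zero.
\end{proof}

We now expand $Z(m,c)$ at $c=\infty$. Put $y_i=e^{-t_i}$, so that $t_0=0$, and let
\[
w(t)=\prod_{0\le i<j\le n}(t_j-t_i)^{b_{ij}},\qquad H(t)=\frac{f(y)}{w(t)},\qquad b=\sum_{i<j}b_{ij},\qquad\kappa=n+mb.
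\]
The function $H$ is entire and is positive on $\mathbb R^n$, and $H(0)=\Phi(1,\dots,1)$. Write
\[
h_m(t)=\left(\frac{H(t)}{H(0)}\right)^me^{-t_1-\dots-t_n}=\sum_{j\ge0}T_j(m;t),
\]
where $T_j\in\QQ[m,t]$ is homogeneous of degree $j$ in $t$ and has degree at most $j$ in $m$. Let $E_m$ denote expectation on the simplex
\[
\Sigma=\{0\le t_1\le\dots\le t_n:\ a_1t_1+\dots+a_nt_n=1\}
\]
with density proportional to $w^m$. Up to a positive factor depending only on $m$, we have
\begin{equation}\label{eq:laplace}
Z(m,c)=\int_0^\infty e^{-c\tau}\psi_m(\tau)\,d\tau,\qquad\text{where }\ \psi_m(\tau)=\tau^{\kappa-1}E_m[h_m(\tau t)].
\end{equation}

For an integer $m\ge1$ and $x\in\mathbb C$, let $\nu_m(x)$ be the order of the pole of $Z(m,\cdot)$ at $-x$, zeros being counted negatively. Watson's lemma applied to \eqref{eq:laplace} gives $\sum_x\nu_m(x)=\kappa$ and
\begin{equation}\label{eq:R}
\prod_x(1+xz)^{-\nu_m(x)}=\sum_{j\ge0}R_j(m)z^j,\qquad\text{where }\ R_j(m)=(\kappa)_j\,E_m[T_j].
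\end{equation}
Put $Q_j(m)=\sum_x\nu_m(x)x^j$. By Newton's identities, for $j\ge1$ the number $Q_j$ is a weighted homogeneous polynomial of weight $j$ in $R_1,\dots,R_j$, and vice versa.

Suppose that $\va=(k^n)$. Then $T_j$ is symmetric in $t$, and
\begin{equation}\label{eq:laguerre}
R_j(m)=k^{-j}\langle T_j\rangle\qquad\text{with }\ \beta=1+mrk,\quad\gamma=mMk^2/2.
\end{equation}
Here $\langle\cdot\rangle$ is expectation on $(0,\infty)^n$ with density proportional to $\prod_i t_i^{\beta-1}e^{-t_i}\prod_{i<j}|t_i-t_j|^{2\gamma}$. If $T$ is a monomial divisible by $t_i$, then integration by parts, as in Aomoto's proof \cite{Aomoto} of \eqref{eq:Selberg}, gives
\begin{equation}\label{eq:parts}
\langle T\rangle=\Bigl\langle\frac{\partial T}{\partial t_i}+(\beta-1)\frac T{t_i}+\gamma\sum_{l\ne i}\frac{T-T^{(il)}}{t_i-t_l}\Bigr\rangle,
\end{equation}
where $T^{(il)}$ is $T$ with $t_i$ and $t_l$ exchanged. Thus $\langle T\rangle\in\ZZ[\beta,\gamma]$, and its degree is at most $\deg T$.

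\begin{lem}\label{lem:adic}
Let $\va=(k^n)$. Then $R_j(m)$ is a polynomial in $m$ of degree at most $2j$. Put $K_0=2kH(0)$. If $\nu_m(x)\ne0$, then $|K_0x|_\ell\le\ell^{1/(\ell-1)}$ for every prime $\ell$ and every extension of the $\ell$-adic absolute value. In particular, if $x$ is rational, then $2K_0x\in\ZZ$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:laguerre} and \eqref{eq:parts}.

For an integer $m\ge1$, the series $h_m$ is a product of copies of $\Phi(e^{-t})/H(0)$, of $e^{-t_i}$, and of $(1-e^{-(t_j-t_i)})/(t_j-t_i)$. Since $|(j+1)!|_\ell\ge\ell^{-j/(\ell-1)}$, the coefficients of degree $j$ in each factor have absolute value at most $(\ell^{1/(\ell-1)}/|H(0)|_\ell)^j$. The same bound then holds for $h_m$. A monomial of degree $j$ has expectation in $2^{-j}\ZZ$, so
\[
|R_j(m)|_\ell\le B^j,\qquad B=\ell^{1/(\ell-1)}/|K_0|_\ell.
\]
Hence the series \eqref{eq:R} converges and has absolute value $1$ for $|z|_\ell<1/B$. The rational function that it represents therefore has no zero or pole in this disc, which means that $|x|_\ell\le B$.
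\end{proof}

\begin{prop}\label{prop:density}
Let $\va=(k^n)$. Either $\Lambda^m$ is round for all $m\ge1$, or it is round only for a set of $m$ of density zero.
\end{prop}

\begin{proof}
Suppose that $\Lambda^{m_1}$ is not round. By Lemma~\ref{lem:Z}, the support $X$ of $\nu_{m_1}$ generates a Galois extension of $\QQ$ other than $\QQ$. Let $\ell$ be a large prime that does not split completely in it. Modulo a prime above $\ell$, the elements of $X$ are distinct, and $x^\ell\ne x$ for some $x\in X$. By the Vandermonde determinant there is $1\le j\le|X|$ such that the polynomial $G=Q_{j+\ell-1}-Q_j$ satisfies
\[
|G(m_1)|_\ell=\Bigl|\sum_{x\in X}\nu_{m_1}(x)(x^\ell-x)x^{j-1}\Bigr|_\ell=1.
\]
On the other hand, if $\Lambda^m$ is round, then $|G(m)|_\ell<1$ by Lemma~\ref{lem:adic} and Fermat's little theorem.

By Lemma~\ref{lem:adic}, $\deg G<3\ell$, and $|G(m)|_\ell<\ell^2$ for all integers $m\ge1$. So $\ell G$ takes $\ell$-integral values, and Newton interpolation shows that $\ell^3G$ has $\ell$-integral coefficients. In the polynomial $G(m_1+\ell u)$, the constant term is therefore a unit and the coefficients of $u^4,u^5,\dots$ are divisible by $\ell$. Multiply it by the least power of $\ell$ that makes it $\ell$-integral. The reduction modulo $\ell$ is nonzero of degree at most $3$, and it vanishes at $u$ whenever $\Lambda^{m_1+\ell u}$ is round.

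Thus the $m$ for which $\Lambda^m$ is round avoid at least $\ell-3$ residue classes modulo $\ell^2$. By Chebotarev's theorem, $\sum1/\ell$ diverges over the primes under consideration. The Chinese remainder theorem now gives density zero.
\end{proof}

\section{From small primes to a recurrence}
\label{sec:rec}

In this section $\va$ is arbitrary. The proof below combines the classical Hankel determinant test for rationality with the principle that an integer polynomial with small coefficients cannot vanish to high order at $1$; compare \cite{BEK}.

\begin{prop}\label{prop:rec}
Suppose that there is $K$ such that every $\nu_m$ is supported on $K^{-1}\ZZ$, and that every $R_j(m)$ is a polynomial in $m$ of degree at most $2j$. Then there are an integer $J\ge1$ and polynomials $U,V\in\QQ[m,c]$, monic in $c$ of the same degree, such that
\begin{equation}\label{eq:rec}
U(m,c)\,Z(m,c+J)=V(m,c)\,Z(m,c)\qquad\text{for all real }m,c\ge0.
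\end{equation}
\end{prop}

\begin{proof}
Let $P_m(q)=\sum_x\nu_m(x)q^{Kx}$, and write $\|P\|$ for the sum of the absolute values of the coefficients of $P$. By Lemma~\ref{lem:Z}, $P_m\in\ZZ[q]$, and both $\deg P_m$ and $\|P_m\|$ are $O(m)$.

\emph{Step 1: the series $\sum_{m\ge0}P_{m+1}(q)z^m$ is rational.}
The coefficient of $(q-1)^j$ in $P_m$ is $\sum_x\nu_m(x)\binom{Kx}j$, which is a polynomial in $m$ of degree at most $2j+1$. So the $i$th forward difference $\Delta^iP_1$ with respect to $m$ is divisible by $(q-1)^{\lfloor i/2\rfloor}$. Consider
\[
D_e=\det(P_{i+j+1})_{0\le i,j\le e}=\det(\Delta^{i+j}P_1)_{0\le i,j\le e}\in\ZZ[q].
\]
It is divisible by $(q-1)^v$ with $v=\lceil(e^2-1)/2\rceil$. Suppose that $D_e\ne0$. Its degree $\delta$ is $O(e^2)$, and $\log\|D_e\|=O(e\log e)$. For $|q|=1$, Taylor's theorem gives
\[
|D_e(q)|\le\|D_e\|\binom\delta v|q-1|^v\le\|D_e\|\left(\frac{3\delta|q-1|}v\right)^v.
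\]
This is at most $2^{-v}\|D_e\|$ on an arc around $1$ that does not depend on $e$. On the rest of the circle $|D_e|\le\|D_e\|$. For large $e$ the mean of $\log|D_e|$ on the circle is thus negative, which by Jensen's formula is impossible for a nonzero integer polynomial. Hence $D_e=0$ for all large $e$, and Kronecker's criterion gives rationality over $\QQ(q)$.

\emph{Step 2: the form of $P_m$.}
By Fatou's lemma, which holds over every unique factorization domain, the series equals $U_0/V_0$ with coprime $U_0,V_0\in\ZZ[q,z]$ and $V_0(q,0)=1$. The series converges for $|q|=1$ and $|z|<1$. So for all but finitely many $q$ on the unit circle, $V_0(q,\cdot)$ has no zero in $|z|<1$. By Jensen's formula, $\log|V_0|$ has mean zero on the torus.

Boyd \cite{Boyd} proved that an integer polynomial with this property is, up to sign, a monomial times a product of cyclotomic polynomials evaluated at Laurent monomials. Hence there is $D\ge1$ such that the $D$th power of each root $z$ of $V_0$ is an integer power of $q$. For all large multiples $m$ of $D$ we can therefore write
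\begin{equation}\label{eq:W}
W(q)P_m(q)=\sum_hB_h(m,q)\,q^{hm}.
\end{equation}
Here $h$ runs over a finite subset of $D^{-1}\ZZ$, and $0\ne W\in\QQ[q]$ and the $B_h\in\QQ[m,q]$ have no common factor in $\QQ[q]$.

Let $\zeta\ne0$ be a root of $W$. If $\zeta$ is not a root of unity, then the numbers $\zeta^{Dh}$ are distinct. So \eqref{eq:W} forces $B_h(m,\zeta)=0$ identically for all $h$, a contradiction.

Suppose next that $\zeta$ is a root of unity and a multiple root of $W$. Put $q=\zeta e^{i\tau/m}$ with $\tau$ real, and let $m$ run over multiples of $D$ times the order of $\zeta$. The left side of \eqref{eq:W} is $O(1/m)$. The right side is a Laurent series in $1/m$. Its coefficient of $m^e$ has the form $\sum_h\rho_{h,e}(\tau)e^{ih\tau}$, where $\rho_{h,e}$ is a polynomial and $\rho_{h,e}(0)$ is the coefficient of $m^e$ in $B_h(m,\zeta)$. For $e\ge0$ this sum vanishes for all $\tau$, so each $\rho_{h,e}$ is zero. This gives the same contradiction.

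Thus, for some $J\ge1$, the polynomial $W$ divides a power of $q$ times $1-q^{KJ}$. We obtain, for all large multiples $m$ of $D$,
\[
(1-q^{KJ})P_m(q)=\sum_i\epsilon_i(m)\,q^{Kx_i(m)}.
\]
The sum is finite, $\epsilon_i\in\QQ[m]$, and the $x_i\in\QQ[m]$ are distinct of degree at most $1$. Equivalently,
\begin{equation}\label{eq:ratio}
\frac{Z(m,c+J)}{Z(m,c)}=\prod_i(c+x_i(m))^{\epsilon_i(m)}.
\end{equation}

\emph{Step 3: the exponents are constant.}
The logarithmic derivative of \eqref{eq:ratio} is
\[
\frac{\partial_cZ(m,c+J)}{Z(m,c+J)}-\frac{\partial_cZ(m,c)}{Z(m,c)}=\sum_i\frac{\epsilon_i(m)}{c+x_i(m)}.
\]
Clearing denominators and applying Lemma~\ref{lem:unique} for each $c\ge0$, we see that this holds for all real $m>0$. By Lemma~\ref{lem:Z}(3), the left side is meromorphic in $c$ with integer residues. So $\epsilon_i(m)\in\ZZ$ for all but finitely many real $m>0$, and $\epsilon_i$ is a constant integer. Setting $q=1$ shows that $\sum_i\epsilon_i=0$. Now clear denominators in \eqref{eq:ratio} and apply Lemma~\ref{lem:unique} again.
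\end{proof}

\section{Arithmetic shapes}
\label{sec:shapes}

In this section $\va=(k^n)$. We will see that for a suitable negative $m$ the integral collapses to a power of a polynomial in one variable, so we begin with these polynomials.

Let $A$ be a positive integer smaller than the number $L=L(\lambda)$ of parts of each $\lambda\in\Lambda$. Define
\[
g_A(y)=\prod_{\lambda\in\Lambda}(1-y)^{A(L-A)}s_{\mu(\lambda)}\bigl(1^{[L-A]},y^{[A]}\bigr),\qquad\sigma_A=\sum_{\lambda\in\Lambda}A(L-A).
\]
Let $p$ be the greatest common divisor of all differences of two parts of the same shape in $\Lambda$.

\begin{lem}\label{lem:roots}
A nonzero root $\zeta$ of $g_A$ has multiplicity at most $\sigma_A$, with equality if and only if $\zeta^p=1$. If equality holds for every nonzero root, then $\Lambda$ is arithmetic.
\end{lem}

\begin{proof}
Fix $\lambda$ and put $y=e^x$. Take the confluent limit of $\det(e^{\lambda_jx_i})$. It shows that the factor of $g_A$ belonging to $\lambda$ is, up to a monomial and a constant, the determinant with rows $(\lambda_j^i)_j$ for $0\le i<L-A$ and rows $(\lambda_j^ie^{\lambda_jx})_j$ for $0\le i<A$. By column operations, this is a nonzero multiple of the Wronskian of the $A$-dimensional space $Y$ of those combinations of $e^{\lambda_1x},\dots,e^{\lambda_Lx}$ that vanish to order at least $L-A$ at $0$.

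Let $o_1<\dots<o_A$ be the orders of vanishing of nonzero elements of $Y$ at a point $x_0$. We have $o_A\le L-1$ by the Vandermonde determinant. So the Wronskian vanishes at $x_0$ to order $\sum_i(o_i-i+1)\le A(L-A)$. Equality holds exactly when $Y$ is invariant under translation by $x_0$.

For any $L-A+1\ge2$ of the exponentials, there is up to scaling exactly one nonzero element of $Y$ involving only these, and it involves all of them. Hence $Y$ is invariant if and only if all $e^{\lambda_jx_0}$ are equal. This proves the first claim.

Comparing the highest and lowest powers of $y$, we find that the number of nonzero roots of $g_A$, with multiplicity, is
\[
\sum_{\lambda\in\Lambda}\sum_{i=1}^A(\lambda_i-\lambda_{i+L-A})\ge p\,\sigma_A.
\]
If all these roots have multiplicity $\sigma_A$, then there are exactly $p\sigma_A$ of them. So equality holds, and all consecutive differences are $p$.
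\end{proof}

We call a nonzero root of $g_A$ \emph{deficient} if its multiplicity is less than $\sigma_A$.

\begin{prop}\label{prop:arith}
Suppose that $\Lambda^m$ is round for all $m\ge1$, and that one of the following holds:
\begin{enumerate}
\item[(a)] all shapes in $\Lambda$ have the same number of parts;
\item[(b)] $n\ge2$, and $nkM/(2r+(n-2)kM)$ is not an integer.
\end{enumerate}
Then $\Lambda$ is arithmetic.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:Z} and~\ref{lem:adic}, Proposition~\ref{prop:rec} applies. Let $d$ be the degree of $U$ and $V$ in $c$. For large integers $m$, the first $d$ derivatives of $\psi_m$ vanish at $0$. So \eqref{eq:rec} and \eqref{eq:laplace} show that $\psi=\psi_m$ satisfies $V(m,\partial_\tau)\psi=U(m,\partial_\tau)(e^{-J\tau}\psi)$. This equation has the form
\begin{equation}\label{eq:ode}
(1-e^{-J\tau})\psi^{(d)}+\sum_{i<d}\bigl(\xi_i(m)-\xi'_i(m)e^{-J\tau}\bigr)\psi^{(i)}=0,
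\end{equation}
with polynomials $\xi_i,\xi'_i$. We have $d\ge1$, since $\psi_m\ne0$. For fixed $\tau>0$, Lemma~\ref{lem:unique} extends \eqref{eq:ode} to all $m\ge0$. By analyticity it then holds for all real $m$ with $\int_\Sigma w^m<\infty$.

Suppose that a solution of \eqref{eq:ode} has, at some $\tau_0\in\mathbb C$, a Puiseux expansion with leading exponent $\epsilon<0$. The terms of lowest order give first $e^{-J\tau_0}=1$, and then $J(\epsilon-d+1)+\xi_{d-1}(m)-\xi'_{d-1}(m)=0$. Hence:
\begin{equation}\label{eq:same}
\text{for fixed $m$, all negative leading exponents are equal.}
\end{equation}
In particular, let $m<0$ be rational, and suppose that $y\,g_A(y)^m$, with $y=e^{-\tau/A}$, solves \eqref{eq:ode}. Then every nonzero root of $g_A$ has the same multiplicity as the root $1$, and $\Lambda$ is arithmetic by Lemma~\ref{lem:roots}. We now produce such a solution, or a sum of two of them.

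If $n=1$, then $\Sigma$ is a point, and $\psi_m$ is a multiple of $y\,g_k(y)^m$ for every real $m$. We take $m=-1$. So assume $n\ge2$.

For an interval $I\subseteq\{0,\dots,n\}$, let $b(I)$ be the sum of the $b_{ij}$ with $i<j$ in $I$. Put
\[
I_1=\{0,\dots,n-1\},\quad v_1=(0,\dots,0,1/k),\qquad I_2=\{1,\dots,n\},\quad v_2=\tfrac1{nk}(1,\dots,1).
\]
The vertex $v_i$ is the only point of $\Sigma$ at which all coordinates indexed by $I_i$ coincide. Let $m_i=-(n-1)/b(I_i)$, $y=e^{-\tau/k}$ and $z=e^{-\tau/(nk)}$. We have $\sigma_k=b-b(I_1)$ and $\sigma_{nk}=b-b(I_2)$, and
\[
H(\tau v_1)=(k/\tau)^{\sigma_k}g_k(y),\qquad H(\tau v_2)=z^{b(I_2)}(nk/\tau)^{\sigma_{nk}}g_{nk}(z).
\]
The formula for $v_2$ will be used only in case (a), where $g_{nk}$ is defined. At $m=m_i$ we have $\kappa-1=m_i(b-b(I_i))$. Therefore, up to positive constant factors,
\begin{equation}\label{eq:vertex}
\tau^{\kappa-1}h_m(\tau v_i)=
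\begin{cases}
y\,g_k(y)^{m}&\text{if $i=1$ and $m=m_1$,}\\
z\,g_{nk}(z)^{m}&\text{if $i=2$ and $m=m_2$.}
\end{cases}
\end{equation}

\emph{Case (a).}
Let $m<0$. The function $w^m$ is integrable near a point of $\Sigma$ if and only if $|I|-1+m\,b(I)>0$ for every interval $I$ with $|I|\ge2$ on which the coordinates of the point coincide. To see this, split a neighborhood according to the order of the vanishing gaps $t_i-t_{i-1}$. On each part, $t_j-t_i$ is comparable to the largest gap that it contains, so the integrand is comparable to a monomial.

The ratio $b(I)/(|I|-1)$ equals $rk+Mk^2(|I|-2)/2$ if $0\in I$, and $Mk^2|I|/2$ otherwise. Among proper intervals its maximum is thus attained only at $I_1$, at $I_2$, or at both. Let $m_0=\max(m_1,m_2)$. Then $\int_\Sigma w^m$ is finite for $m>m_0$ and tends to infinity as $m\downarrow m_0$. It stays bounded outside any neighborhood of the vertices $v_i$ with $m_i=m_0$.

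Along a sequence $m\downarrow m_0$, the measures defining $E_m$ therefore converge weakly to a probability measure on these vertices. The functions $\psi_m$ converge on $\tau>0$ together with all their derivatives. By \eqref{eq:vertex},
\[
\psi=\eta_1\,y\,g_k(y)^{m_0}+\eta_2\,z\,g_{nk}(z)^{m_0}
\]
solves \eqref{eq:ode} at $m=m_0$, for some $\eta_1,\eta_2\ge0$ that are not both zero. If one of them is zero, we are done.

Otherwise $m_1=m_2$, which means that $r=Mk$. Then every shape has $(n+1)k$ parts, and $\sigma_k=\sigma_{nk}=:\sigma$. By the homogeneity of Schur polynomials, the nonzero roots of $g_{nk}$ are the reciprocals of those of $g_k$, with the same multiplicities. The leading exponent of $\psi$ at $\tau=0$ is $m_0\sigma$.

Let $\zeta$ be a deficient root of $g_k$, and let $z_0^n=\zeta$. Since $\zeta^p\ne1$, we have $z_0^p\ne1$. Continue $\psi$ to a point where $z=z_0$, so that $y=\zeta$. By Lemma~\ref{lem:roots}, both terms of $\psi$ have leading exponent greater than $m_0\sigma$ there. By \eqref{eq:same}, $\psi$ is bounded there. The first term is unbounded, so the second is too, and $z_0$ is a deficient root of $g_{nk}$.

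Thus $g_{nk}$ has at least $n$ times as many distinct deficient roots as $g_k$. The two numbers are equal and $n\ge2$, so there are no deficient roots. By Lemma~\ref{lem:roots}, $\Lambda$ is arithmetic.

\emph{Case (b).}
By \eqref{eq:R},
\[
\psi_m(\tau)=\tau^{\kappa-1}\sum_{j\ge0}\frac{R_j(m)}{(\kappa)_j}\tau^j.
\]
Comparing coefficients turns \eqref{eq:ode} into identities between rational functions of $m$. At $m=m_1$ we have $\beta+(n-2)\gamma=0$ and $\kappa=-nkM/(2r+(n-2)kM)\notin\ZZ$. So this series is defined at $m_1$ and is a formal solution of \eqref{eq:ode}.

We claim that when $\beta+(n-2)\gamma=0$, the polynomial $\langle T\rangle\in\ZZ[\beta,\gamma]$ vanishes for every monomial $T$ involving at least two variables. Use induction on the degree, and apply \eqref{eq:parts} with some $t_i$ dividing $T$. If $T/t_i$ involves at least two variables, then so does every monomial on the right side. Otherwise $T=t_it_l^j$, and the right side is $(\beta+(n-2)\gamma)\langle t_l^j\rangle$ plus the expectation of a multiple of $t_it_l$ of lower degree. This proves the claim.

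By scaling, $\langle(t_1+\dots+t_n)^j\rangle=(\kappa)_j$. It follows that $\langle T\rangle=(\kappa)_jT(0,\dots,0,1)$ for every symmetric homogeneous $T$ of degree $j$. By \eqref{eq:laguerre}, the formal solution is the expansion of $\tau^{\kappa-1}h_{m_1}(\tau v_1)$. By \eqref{eq:vertex}, $y\,g_k(y)^{m_1}$ solves \eqref{eq:ode}, and $\Lambda$ is arithmetic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) follows from Propositions~\ref{prop:arith}(a) and~\ref{prop:density}, after using \eqref{eq:delete} if $r=0$.

For (1), suppose that $\LL$ is not arithmetic. Then some pair $(\lambda,\lambda')$ of its members, possibly equal, is not arithmetic. If they have the same number of parts, apply (2). Otherwise let $\Lambda$ consist of a positive number of copies of each. The ratio $r/M$ can be any rational number strictly between $r(\lambda)$ and $r(\lambda')$, so we can arrange condition (b) of Proposition~\ref{prop:arith}. Then some $\Lambda^m$ is not round.
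\end{proof}

We have not been able to prove either of the following stronger statements.

\begin{problem}
Is the set of density zero in Theorem~\ref{thm:main}(2) always finite?
\end{problem}

\begin{problem}
Without lengthening the rows, does the condition that $|\YB(\va,\Lambda^m)|$ has only prime factors $O(m)$ already force $\Lambda$ to be arithmetic?
\end{problem}

\section{Unequal diagonal cells}
\label{sec:cells}

We now allow any $\va$. Here \eqref{eq:laguerre} is not available, and the polynomiality of $R_j$ has to come from the bound on the primes.

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
By \eqref{eq:delete}, it remains to show that if $r>0$, $n\ge2$ and all prime factors are $O(N)$, then $a_1=\dots=a_n$. Let $\Lambda$ consist of the single shape $(a+r,\dots,2,1)$, and put $a_0=r$. Then $f=\prod_{0\le i<j\le n}(y_i-y_j)^{a_ia_j}$. Consider the books with $m$ pages and $(s_1,\dots,s_m)=(c,0,\dots,0)$. They have $N=O(m+c)$ cells, and by Proposition~\ref{prop:integral} their number is $Z(m,c)$ times a quotient of factorials.

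As in Lemma~\ref{lem:Z}(2), all zeros of $Z(m,\cdot)$ are rational. Let $-u/v$ be a zero in lowest terms, with $v>a$. By Dirichlet's theorem, $vc+u$ is prime for infinitely many $c$. For large $c$ this prime exceeds all the linear factors and all the arguments of factorials in the denominator, so it divides the number of books. Hence $vc+u=O(m+c)$, and letting $c\to\infty$ bounds $v$ independently of $m$. So there is $K$ such that every $\nu_m$ is supported on $K^{-1}\ZZ$.

The function $w$ vanishes on the boundary of $\Sigma$, and $\log w$ has negative definite Hessian in the interior. By Laplace's method, $R_j(m)$ has an asymptotic expansion in descending integer powers of $m$ starting with $m^{2j}$. The same is then true of $Q_j(m)$ for $j\ge1$. The $(2j+1)$st difference of the integer sequence $K^jQ_j(m)$ thus tends to zero, so it is eventually zero. Hence $Q_j(m)$, and therefore $R_j(m)$, agrees for large $m$ with a polynomial of degree at most $2j$. Multiplying by $\int_\Sigma w^m$ and applying Lemma~\ref{lem:unique}, we see that $R_j(m)$ equals this polynomial for all $m\ge1$.

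Proposition~\ref{prop:rec} now applies. Let $\Theta(c)$ be the derivative of $\log Z(m,c)$ with respect to $m$ at $m=0$. By \eqref{eq:rec}, $\Theta(c+J)-\Theta(c)$ is a rational function. By \eqref{eq:cube}, $\Theta(c)$ is the expectation of $\log f$ when the $u_l$ are independent with densities $\theta_lu_l^{\theta_l-1}$. Since $y_i-y_j=u_1\cdots u_i(1-u_{i+1}\cdots u_j)$, we have, modulo rational functions of $c$,
\[
-\Theta(c)\equiv\sum_{x\ge1}\frac1x\sum_{i<j}a_ia_j\prod_{l=i+1}^j\frac{\theta_l}{\theta_l+x}=\sum_{l=1}^n\omega_l(c)\,\phi(\theta_l).
\]
The last step is a partial fraction expansion, with
\[
\phi(\theta)=\sum_{x\ge1}\left(\frac1x-\frac1{x+\theta}\right),\qquad
\omega_l(c)=\sum_{i<l\le j}a_ia_j\prod_{\substack{i<l'\le j\\ l'\ne l}}\frac{\theta_{l'}}{\theta_{l'}-\theta_l}.
\]

The poles of $\phi$ are the negative integers, and $\phi(\theta+1)-\phi(\theta)$ is rational. Therefore
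\[
\sum_l\bigl(\omega_l(c+J)-\omega_l(c)\bigr)\phi(\theta_l)
\]
is rational. Suppose that some coefficient in this sum is nonzero, and take the least such $l$. For large $e$ coprime to $A_l$, the point $c=-e/A_l$ is a pole of $\phi(\theta_l)$. It is not a pole of $\phi(\theta_{l'})$ for $l'>l$, because $0<A_{l'}<A_l$. The sum would then have infinitely many poles. So each rational function $\omega_l$ is periodic, hence constant.

In particular,
\[
\omega_n(c)=a_n\sum_{i=0}^{n-1}a_i\prod_{l=i+1}^{n-1}\frac{\theta_l}{\theta_l-\theta_n}
\]
is constant. At $c=0$, the factor with index $l$ equals $(n-l+1)/(n-l)>1$. As $c\to-1/a_n$ we have $\theta_n\to0$. The factor then tends to $1$, unless $A_l=(n-l+1)a_n$, in which case it is constant. All $a_i$ are positive, including $a_0$. So $\omega_n(0)=\omega_n(-1/a_n)$ forces $A_l=(n-l+1)a_n$ for all $l$, that is, $a_1=\dots=a_n$.
\end{proof}

Theorem~\ref{thm:main} treats arbitrary shapes with equal diagonal cells, and Theorem~\ref{thm:cells} treats staircases with arbitrary diagonal cells. Our arguments do not cover both variations at once.

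\begin{problem}
Suppose that $a_1,\dots,a_n$ are not all equal, and let $\lambda$ be any shape with $r(\lambda)>0$. Is there always an $m$ such that the tuple of $m$ copies of $\lambda$ is not round?
\end{problem}

\end{document}
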